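\documentclass{llncs}

\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\begin{document}

\title{Equality Testing for Two-Dimensional Straight-Line Programs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
It is shown that equality of two pictures that are given by two-dimensional
straight-line programs can be tested in deterministic polynomial time.
A randomized algorithm for this problem was found by Berman, Karpinski, Larmore,
Plandowski, and Rytter in 1997, and the existence of a deterministic one was left
open by K\"onig and Lohrey. Two further results are derived: (i) If the pictures
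differ, then a position where they differ can be found in polynomial time.
(ii) The most general identification of symbols that makes the pictures equal can be
computed in polynomial time.
\end{abstract}

\section{Introduction}

\emph{Equality testing for compressed pictures} asks whether two given two-dimensional
straight-line programs produce the same rectangular array of symbols.
A straight-line program (SLP) builds its array from single symbols by horizontal and
vertical concatenations, and every intermediate result may be reused. With $s$
concatenations one can reach $2^s$ entries, so the arrays are too large to be written
down. For strings, where only one concatenation is available, polynomial time equality
tests are due to Hirshfeld, Jerrum, and Moller \cite{HJM96}, Mehlhorn, Sundar, and Uhrig
\cite{MSU97}, and Plandowski \cite{Pla94}. Many algorithms on compressed strings, trees
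and group elements rest on these tests, see the survey \cite{Loh12}.

The two-dimensional problem goes back to Berman et al.~\cite{BKLPR02}. They encoded a
picture by a polynomial in two variables and obtained a $\mathsf{coRP}$-algorithm from
polynomial identity testing. K\"onig and Lohrey \cite{KL15} lowered this bound to
$\mathsf{coRNC}^2$ and stated membership in $\mathsf{P}$ as an open problem.
Derandomizing identity testing in general would prove new circuit lower bounds
\cite{KI04}, so one has to exploit the geometry of pictures. But the string algorithms
do not carry over. They repeatedly cut out substrings, whereas a subrectangle of a
compressed picture may need an exponentially larger SLP, and checking whether a compressed
picture occurs at a \emph{given} position of another one is $\mathsf{coNP}$-complete
\cite{BKLPR02}. For recent work on the gap between one and two dimensions see
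\cite{BGGG25,DK25}. We know of deterministic polynomial time tests only in two special
cases. If one side of the picture has polynomial length, then the picture can be turned
into a compressed string \cite{BGGG25}. If every concatenation joins two pictures of the
same shape, then the SLP is an acyclic deterministic two-tape automaton that reads the
binary coordinates of a position, and the equivalence tests of \cite{FG82,ACM24} apply.

In this paper, we prove that equality testing for arbitrary two-dimensional SLPs belongs
to $\mathsf{P}$. Our algorithm never builds an SLP for a subrectangle. It regards each SLP
as a short list of translations between rectangles, namely between copies of the same
variable. The two pictures are equal if and only if no chain of these translations leads
from one symbol to a different one. We follow chains for rectangular \emph{windows} of all
dyadic widths and heights, from large windows down to single positions.

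The proof has three ingredients. First, every window is split by a vertical or a
horizontal concatenation, and the difficult classes of windows are those in which both
happen. There may be exponentially many such \emph{mixed} classes. We show by an argument
on leading monomials that all of them have representatives near $s^2$ points, where $s$ is
the input size. Second, given points of this kind for the larger windows, which we call a
\emph{guide}, chains for smaller windows can be followed by dynamic programming. This
computation is only approximate: the chains that it reports may be valid for slightly
smaller windows than requested. Third, the approximate computation is good enough to extend
the guide to the next window size. Only the guide is passed on from round to round, so the
errors do not accumulate. For single positions they vanish.

Several of these ideas have one-dimensional ancestors. Orbits of interval translations are
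computed in polynomial time by Agol, Hass, and Thurston \cite{AHT06}. Our use of lattices
to store many translations at once is a planar version of the periodicity argument in
\cite{Pla94}. Guides resemble the string attractors of Kempa and Prezza \cite{KP18}. The
encoding of pictures by polynomials is taken from \cite{BKLPR02}, and linear algebra over
polynomials was applied to word equations by Saarela \cite{Saa15}. In our proof,
polynomials are used only in the analysis.

We give two applications of the algorithm. If the pictures differ, then it can be run
backwards to find a position where they differ. We are not aware of an earlier polynomial
time solution of this search problem, even a randomized one. Moreover, if the symbols are
regarded as unknowns, then the algorithm yields the most general way to make the two
pictures equal.

\section{Background from integer programming}

All numbers are encoded in binary. We use the following result of Lenstra \cite{Len83}.

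\begin{proposition}\label{prop-lenstra}
For every fixed $n$ there is a polynomial time algorithm that receives a system of linear
inequalities in $n$ variables with rational coefficients, and returns an integer solution
or reports that there is none.
\end{proposition}
We call a set of integer vectors \emph{explicit} if it is given as a finite union of
projections of the integer solution sets of such systems. The number of variables will
always be bounded by an absolute constant. Hence, we can intersect a bounded number of
explicit sets, and find an element of an explicit set, in polynomial time.

A \emph{coset} is a set $v_0+\langle \delta_1,\ldots,\delta_m\rangle \subseteq \Z^2$, where
$\langle \delta_1,\ldots,\delta_m\rangle$ is the subgroup generated by the vectors
$\delta_l\in\Z^2$. With the Smith normal form \cite{KB79} one can describe a coset in
polynomial time by two linear congruences, where the modulus $0$ is allowed. So cosets and
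their complements are explicit. One can also write a given element of the subgroup as an
integer combination of the $\delta_l$ in polynomial time.

\begin{lemma}\label{lemma-coset}
Let $s\geq 2$ and let $S\subseteq \Z^2$ be a non-empty explicit set, all of whose
coordinates have absolute value less than $2^s$. In time polynomial in $s$ and the
description of $S$ one can compute $v_0,\ldots,v_m\in S$ with $m\leq 5s$ such that
$v_0+\langle v_1-v_0,\ldots,v_m-v_0\rangle$ is the smallest coset containing $S$.
\end{lemma}

\begin{proof}
Start with any $v_0\in S$. As long as $S$ has an element outside the current coset, find one
and add it to the list. This yields a strictly increasing chain of subgroups. For rank one,
the maximum norm of the generator is less than $2^{s+1}$ and is at least halved in every
round. For rank two, the index in $\Z^2$ is less than $2^{2s+3}$ and is at least halved in
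every round. Hence $m\leq (s+1)+(2s+3)\leq 5s$.
\qed
\end{proof}

\section{Pictures and moves}\label{sec-moves}

Let $[l]=\{1,\ldots,l\}$. A \emph{picture} over a finite alphabet $\Gamma$ is a mapping
$P:[l_1]\times[l_2]\to\Gamma$. For $k\in\{1,2\}$, the concatenation $P\circ_k Q$ is obtained
by placing $Q$ behind $P$ along the $k^{\text{th}}$ axis. It is defined if $P$ and $Q$ have
the same length along the other axis. A \emph{two-dimensional SLP} $\dA$ consists of a finite
set of variables, a start variable, and a right-hand side $\rhs(A)$ for every variable $A$.
Either $\rhs(A)\in\Gamma$, and then $A$ is \emph{terminal}, or $\rhs(A)=B\circ_k C$ for
variables $B,C$, and then $A$ has \emph{direction} $k$. The definitions must be acyclic and
all concatenations must be defined. The picture produced by the start variable is $\val(\dA)$.

For the rest of the paper we fix two SLPs $\dA_1,\dA_2$ with disjoint sets of variables.
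Let $s\geq 2$ be the total number of variables and let $P_e=\val(\dA_e)$. We assume that all
variables are reachable from the start variables. Side lengths can be computed in polynomial
time, so we may also assume that $P_1$ and $P_2$ have the same domain $X=[l_1]\times[l_2]$.
Note that $|X|<2^s$.

We think of a point of $\Z^2$ as the centre of a unit square. The squares of $X$ fill the
closed rectangle $\bar X=[\frac12,l_1+\frac12]\times[\frac12,l_2+\frac12]$. A node with
label $A$ in one of the two derivation trees is an \emph{occurrence} of $A$. We identify it
with the closed subrectangle of $\bar X$ that it generates. If $A$ has direction $k$, then
we say the same of its occurrences. Such an occurrence is divided into its two children by a
segment perpendicular to the $k^{\text{th}}$ axis, which we call its \emph{cut}.

\subsection{Moves and windows}

Vectors are compared componentwise, and $|d|=(|d_1|,|d_2|)$. A point $q$ is \emph{within
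$r$} of a set $Z$ if $|q-z|\leq r$ for some $z\in Z$. A \emph{radius} is a pair
$\rho=(\rho_1,\rho_2)$ of positive reals. The \emph{window} of $q\in\Z^2$ at radius $\rho$ is
$$
W_\rho(q)=[q_1-\rho_1,q_1+\rho_1]\times[q_2-\rho_2,q_2+\rho_2].
$$
A \emph{move} is a pair $(D,v)$, where $v\in\Z^2$ and the \emph{domain} $D$ is a closed
axis-parallel rectangle with $D\cup(D+v)\subseteq\bar X$. Its inverse is $(D+v,-v)$. Let
$\cN$ be a set of moves that is closed under inverses. A \emph{$\rho$-step} of $\cN$ is a
pair $(q,q+v)$ of integer points such that $W_\rho(q)\subseteq D$ for some $(D,v)\in\cN$.
The $\rho$-steps generate an equivalence relation $\sim^{\cN}_\rho$ on $\Z^2$. Points outside
$X$ are equivalent only to themselves. The relation grows when $\rho$ decreases. Moreover,
$W_{\rho-r}(q+d)\subseteq W_\rho(q)$ for $|d|\leq r<\rho$. So a whole chain of steps can be
shifted by $d\in\Z^2$:
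\begin{equation}\label{eq-shift}
q\sim^{\cN}_\rho q' \text{ and } |d|\leq r<\rho
\quad\Longrightarrow\quad q+d\sim^{\cN}_{\rho-r} q'+d .
\end{equation}

For every variable $A$ we fix one occurrence $O_A$, its \emph{reference occurrence}. These
rectangles can be computed top-down in polynomial time. For every right-hand side
$\rhs(A)=B\circ_k C$ we take the two moves that translate the children of $O_A$ onto $O_B$ and
$O_C$, together with their inverses. This gives a set $\cM$ of at most $4s$ moves. We write
$\sim_\rho$ for $\sim^{\cM}_\rho$, and call its classes inside $X$ the \emph{$\rho$-classes}.
Let $Z_0$ consist of the corners of $\bar X$ and the corners of all domains of $\cM$. Then
$|Z_0|\leq 16s+4$, and $Z_0$ contains the endpoints of the cuts of all reference occurrences.

\begin{lemma}\label{lemma-occ}
If $O$ and $O+v$ are occurrences of the same variable and $W_\rho(q)\subseteq O$, then
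$q\sim_\rho q+v$.
\end{lemma}

\begin{proof}
We may assume that $O+v$ is the reference occurrence, and use induction on the depth of $O$.
A root is the only occurrence of its variable. Otherwise, the parent of $O$ is an occurrence
of some variable $A$ and contains the window. By induction we can translate the window along
with this parent to $O_A$. This takes $O$ to a child of $O_A$, and one more step takes that
child to $O+v$.
\qed
\end{proof}
Let $\rho_*=(\frac12,\frac12)$. At this radius the window of a point is its unit square. For
a terminal variable $A$ let $q_A\in X$ be the centre of $O_A$. We say that terminal variables
$A,B$ (from either SLP) are \emph{linked} if $q_A\sim_{\rho_*}q_B$.

\begin{lemma}\label{lemma-criterion}
We have $P_1=P_2$ if and only if $\rhs(A)=\rhs(B)$ for all linked terminal variables $A,B$.
\end{lemma}

\begin{proof}
A move that comes from $\dA_e$ preserves the symbols of $P_e$. So if $P_1=P_2$, then this
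picture is constant on every $\rho_*$-class. Conversely, every $q\in X$ is the centre of a leaf
in both derivation trees. The labels of these leaves produce $P_1(q)$ and $P_2(q)$, and they
are linked by Lemma~\ref{lemma-occ}.
\qed
\end{proof}

\subsection{Types}

A window \emph{straddles} a non-terminal occurrence $O$ if it is contained in $O$ but in
neither child of $O$. A point $q\in X$ has \emph{type $k$} at radius $\rho$ if
\begin{itemize}
\item $W_\rho(q)$ straddles an occurrence of direction $k$ in at least one of the two trees, or
\item $W_\rho(q)$ sticks out of $\bar X$ along the $k^{\text{th}}$ axis.
\end{itemize}
A $\rho$-class has type $k$ if one of its points does. It is \emph{mixed} if it has both types,
and then we also call its points \emph{mixed at $\rho$}.

A $\rho$-class is \emph{inner} if the windows of its points are contained in $\bar X$. Every
other class is a single point, and if that point is mixed, then its window sticks out along
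both axes. Hence:
\begin{equation}\label{eq-outer}
\text{a mixed $\rho$-class that is not inner is a point within $\rho$ of $Z_0$.}
\end{equation}
If $\rho\geq(1,1)$, then no window fits into a leaf. In this case every window from an inner
class straddles exactly one occurrence in each tree, namely the lowest one that contains it.

The next lemma says that a window acquires type $k$ if it grows too large along the
$k^{\text{th}}$ axis.

\begin{lemma}\label{lemma-type}
Let $\sigma\leq\rho$ be radii with $\sigma_{3-k}=\rho_{3-k}$, and let $O$ be an occurrence with
$W_\sigma(q)\subseteq O$. Then $q$ has type $k$ at radius $\rho$ in both of the following cases:
\begin{enumerate}[(i)]
\item $W_\rho(q)\not\subseteq O$.
\item $O$ has direction $k$, and the distance of $q$ from the cut of $O$ is less than $\rho_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), if $W_\rho(q)$ sticks out of $\bar X$, then it does so along the $k^{\text{th}}$ axis.
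Otherwise, let $O'$ be the lowest ancestor of $O$ that contains $W_\rho(q)$. The window straddles
$O'$, and one child of $O'$ contains $W_\sigma(q)$. If $O'$ had direction $3-k$, then this child
would have the same extent as $O'$ along the $k^{\text{th}}$ axis and would contain $W_\rho(q)$.
So $O'$ has direction $k$. For (ii), either $W_\rho(q)$ straddles $O$ or (i) applies.
\qed
\end{proof}

\section{Equality testing for two-dimensional SLPs}\label{sec-main}

We can now state our main theorem.

\begin{theorem}\label{thm-main}
Given two-dimensional SLPs $\dA_1$ and $\dA_2$, one can decide in deterministic polynomial time
whether $\val(\dA_1)=\val(\dA_2)$.
\end{theorem}
By Lemma~\ref{lemma-criterion} it is enough to find out which terminal variables are linked.
The next three subsections provide the three ingredients from the introduction.

\subsection{Mixed classes are close to few points}

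\begin{lemma}\label{lemma-few}
For every radius $\rho\geq(1,1)$ there is a set $E_\rho$ of at most $s^2$ points such that every
inner mixed $\rho$-class contains a point within $2s\rho$ of $E_\rho$.
\end{lemma}

\begin{proof}
We work in the ring $\Z[x_1^{\pm1},x_2^{\pm1}]$ and write $x^q=x_1^{q_1}x_2^{q_2}$. Let $c$ be an
inner mixed $\rho$-class. For $e,k\in\{1,2\}$ let $F_{e,k,c}$ be the sum of the monomials $x^q$
over all $q\in c$ whose window straddles an occurrence of direction $k$ in the tree of $\dA_e$.
For both values of $e$ we have $F_{e,1,c}+F_{e,2,c}=\sum_{q\in c}x^q$. Hence we can define
\begin{equation}\label{eq-h}
h_c \;=\; F_{1,1,c}-F_{2,1,c} \;=\; F_{2,2,c}-F_{1,2,c}.
\end{equation}
We claim that $h_c\neq 0$. Otherwise, every window from $c$ straddles occurrences of the same
direction in the two trees. A step that comes from $\dA_e$ preserves the direction in the tree of
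$\dA_e$. So the direction would be the same throughout $c$, and $c$ would not be mixed. Let
$x^{\mu(c)}$ be the leading monomial of $h_c$ in the lexicographic order. Note that $\mu(c)\in c$.

Fix $k\in\{1,2\}$. For a variable $A$ of direction $k$ let $f_{A,c}$ be the sum of all $x^q$ such
that $q\in c$ and $W_\rho(q)$ straddles $O_A$. Let $g_A$ be the sum of all $x^v$ such that $O_A+v$
is an occurrence of $A$. By Lemma~\ref{lemma-occ}, $F_{e,k,c}$ is the sum of the products
$g_Af_{A,c}$ over the variables $A$ of direction $k$ in $\dA_e$. The exponents of $x_k$ in $f_{A,c}$
lie in an interval of length $2\rho_k$ around the cut of $O_A$, and this interval does not depend on
$c$. We move a suitable power of $x_k$ from $f_{A,c}$ to $g_A$ and insert the result into the
expression for direction $k$ in \eqref{eq-h}. This gives
$$
h_c=\sum_{A \text{ of direction } k}\gamma_A\,\varphi_{A,c},
$$
where $\gamma_A$ does not depend on $c$ and all exponents of $x_k$ in $\varphi_{A,c}$ lie in
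$[0,2\rho_k]$.

Now take any $s+1$ inner mixed classes. The matrix $(\varphi_{A,c})$ has at most $s$ rows and $s+1$
columns. By Cramer's rule it has a non-zero kernel vector $(a_c)$ whose non-zero entries are, up to
sign, minors of order at most $s$. So the exponents of $x_k$ in every $a_c$ lie in $[0,2s\rho_k]$,
and $\sum_c a_ch_c=0$. Two of the non-zero summands $a_ch_c$ and $a_{c'}h_{c'}$ must have the same
leading monomial. Since leading monomials are multiplicative, we get
$|\mu(c)_k-\mu(c')_k|\leq 2s\rho_k$.

Choose a maximal set $E_k$ of numbers of the form $\mu(c)_k$ with pairwise distances greater than
$2s\rho_k$. We have just shown that $|E_k|\leq s$. By maximality, every $\mu(c)$ is within $2s\rho$
of $E_\rho=E_1\times E_2$.
\qed
\end{proof}

\subsection{Following chains with a guide}

A \emph{level} is a radius $(2^i,2^j)$ with integers $i,j\geq -1$. It is \emph{large} if $i\geq s$
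or $j\geq s$, and \emph{small} otherwise. There are $(s+1)^2$ small levels. At a large level no window
fits into $\bar X$, so there are no steps.

\begin{definition}
A finite set $Z$ with $Z_0\subseteq Z\subseteq\bar X\cap\frac12\Z^2$ is a \emph{guide for the level
$\rho$} if for every point $q$ that is mixed at $\rho$ there is a point $q'$ within $\rho$ of $Z$ with
$q\sim_{\rho/4}q'$.
\end{definition}
A guide remains a guide if we add points. By \eqref{eq-outer}, $Z_0$ is a guide for all large levels.

Besides $\cM$ we need two larger sets of moves, which will serve to detect types. Let $\rho$ be a level
and $k\in\{1,2\}$. For a variable $A$ of direction $k$, the \emph{strip} $D_A$ consists of the points
of $O_A$ at distance at most $2\rho_k$ from its cut. Let $u$ be the positive unit vector parallel to
this cut. The \emph{sliding moves} of $A$ are $(D_A\cap(D_A-u),u)$ and its inverse. They allow a window
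to slide along the cut as long as it stays in the strip. Let $\cM_{k,\rho}$ consist of $\cM$ and the
sliding moves of all variables of direction $k$.

\begin{lemma}\label{lemma-steps}
Let $\tau\geq\rho$ be levels and $\cN\in\{\cM,\cM_{1,\rho},\cM_{2,\rho}\}$. Let
$\alpha_1=(\tau_1,8\tau_2)$ and $\alpha_2=(8\tau_1,\tau_2)$.
\begin{enumerate}[(i)]
\item Every $\tau$-step of $\cN$ is an $\alpha_1$-step or an $\alpha_2$-step of $\cN$, or both of its
ends are within $8\tau$ of corners of domains of $\cN$.
\item Every $\alpha_k$-step of $\cN$ is an $8\tau$-step of $\cM$, or both of its ends have type $k$ at
radius $8\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $(q,q+v)$ be a $\tau$-step of the move $(D,v)$. If $D$ contains neither $W_{\alpha_1}(q)$
nor $W_{\alpha_2}(q)$, then $q$ is within $8\tau$ of a corner of $D$, and $q+v$ is within $8\tau$ of a
corner of $D+v$.

For a move from $\cM$, statement (ii) follows from Lemma~\ref{lemma-type}(i), applied to the occurrences
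$D$ and $D+v$. Now consider a sliding move of a variable $A$ of direction $k'$. Its strip has width at
most $4\rho_{k'}<16\tau_{k'}$, so it admits an $\alpha_k$-step only if $k=k'$. Then both ends of the step
have their $\alpha_k$-windows in $O_A$ and have distance at most $2\rho_k<8\tau_k$ from the cut. So
Lemma~\ref{lemma-type}(ii) applies.
\qed
\end{proof}
We next describe how relations on exponentially many points are stored. Let $\eps=1/(200s^3)$. For a
level $\tau$ we partition $X$ into \emph{$\tau$-cells} according to the value of
$$
\big(\lfloor q_1/(\eps\tau_1)\rfloor,\ \lfloor q_2/(\eps\tau_2)\rfloor\big).
$$
Two points of the same cell are within $\eps\tau$ of each other. For levels $\tau\leq\tau'$, every
$\tau$-cell is contained in a $\tau'$-cell. Let $U$ be a union of $\tau$-cells. A \emph{table} on $U$
assigns to every pair $(K,K')$ of these cells a set $L(K,K')$ that is empty or a coset. We identify the
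table with the relation consisting of all pairs $(p,p')\in K\times K'$ with $p'-p\in L(K,K')$.

For a relation $S\subseteq U\times U$ let $\hull(S)$ be the table whose entry for $(K,K')$ is the smallest
coset that contains all differences $p'-p$ with $(p,p')\in S\cap(K\times K')$. The entry is empty if there
is no such pair. Clearly, $S\subseteq\hull(S)$. If $S$ is explicit, then Lemma~\ref{lemma-coset} computes
$\hull(S)$ in time polynomial in $s$, the number of cells, and the description of $S$. For every non-empty
entry it also yields at most $5s+1$ pairs from $S$ whose differences generate the entry. We call them the
\emph{generators} of the entry.

\begin{lemma}\label{lemma-hull}
Let $S$ be a relation on a union of $\tau$-cells, and let $\cN$ be a set of moves that is closed under
inverses. If $S\subseteq{\sim^{\cN}_\sigma}$ and $\sigma>12s\eps\tau$, then
$\hull(S)\subseteq{\sim^{\cN}_{\sigma-12s\eps\tau}}$.
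\end{lemma}

\begin{proof}
Let $r=\eps\tau$ and $(p,p')\in\hull(S)\cap(K\times K')$. Let $(p_l,p_l+v_l)$ for $0\leq l\leq m$ be the
generators of this entry, where $m\leq 5s$. Put $\delta_l=v_l-v_0$. Then $p'-p=v_0+\delta$ with
$\delta=\sum_{l=1}^m a_l\delta_l$ for integers $a_l$. All of the vectors $v_l$ and $p'-p$ lead from $K$ to
$K'$. Hence $|\delta_l|\leq 2r$ and $|\delta|\leq 2r$.

We walk from $p$ to $p+\delta$ close to the straight line. Let $N=\max\{1,|a_1|,\ldots,|a_m|\}$ and define
\begin{equation}\label{eq-walk}
z_t=p+\sum_{l=1}^m \mathrm{sgn}(a_l)\,\big\lfloor t|a_l|/N\big\rfloor\,\delta_l
\qquad (0\leq t\leq N).
\end{equation}
We get from $z_t$ to $z_{t+1}$ by adding each vector $\mathrm{sgn}(a_l)\delta_l$ at most once, and we do so
one vector at a time. During this process the coefficient of $\delta_l$ differs from $ta_l/N$ by at most
one. So every point $z$ of the walk is within $(2m+2)r$ of $p$, and within $(2m+3)r\leq 12sr$ of every $p_l$.

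Write $\approx$ for $\sim^{\cN}_{\sigma-12sr}$. By \eqref{eq-shift} we have $z\approx z+v_l$ for all points
$z$ of the walk and all $l$. If $z$ and $z+\delta_l$ both lie on the walk, then
$$
z\;\approx\; z+v_l\;=\;(z+\delta_l)+v_0\;\approx\; z+\delta_l .
$$
Hence $p\approx p+\delta\approx p+\delta+v_0=p'$.
\qed
\end{proof}

\begin{proposition}\label{prop-table}
Let $\rho$ be a small level, let $\cN\in\{\cM,\cM_{1,\rho},\cM_{2,\rho}\}$, and let $Z$ be a guide for all
levels $\sigma\geq 8\rho$. In time polynomial in $s$ and $|Z|$ one can compute a table $R$ on a union of
$\rho$-cells with the following properties:
\begin{itemize}
\item Completeness: If $p,p'\in X$ are within $8\rho$ of $Z$ and $p\sim^{\cN}_\rho p'$, then $(p,p')\in R$.
\item Soundness: If $(p,p')\in R$, then $p\sim^{\cN}_{3\rho/4}p'$.
\end{itemize}
\end{proposition}

\begin{proof}
We first add the corners of all domains of $\cN$ to $Z$. For a level $\tau\geq\rho$ let $U_\tau$ be the union
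of all $\tau$-cells that contain a point within $8\tau$ of $Z$. These are $O(|Z|/\eps^2)$ cells. Let
$\tau'=(2\tau_1,\tau_2)$ and $\tau''=(\tau_1,2\tau_2)$. Then $U_\tau\subseteq U_{\tau'}\cap U_{\tau''}$.

For large $\tau$ let $R_\tau$ be the identity relation on $X$. We treat the small levels
$\tau=(2^i,2^j)\geq\rho$ in order of decreasing $i+j$. Let $S_\tau$ consist of those pairs from
$U_\tau\times U_\tau$ that belong to $R_{\tau'}\cup R_{\tau''}$, or are $\tau$-steps of $\cN$, or have equal
components. We compute the following tables on $U_\tau$:
$$
R^0_\tau=\hull(S_\tau),\qquad
R^{t+1}_\tau=\hull(R^t_\tau\circ R^t_\tau)\quad(0\leq t<s),\qquad
R_\tau=R^s_\tau .
$$
The output is $R=R_\rho$. All relations to which $\hull$ is applied are explicit. For the composition
$R^t_\tau\circ R^t_\tau$ one takes a union over the cell of the middle point. Every entry is generated by
differences of points of $X$, so its description has size polynomial in $s$. Hence the running time is
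polynomial. Since $S_\tau$ is reflexive and $|U_\tau|<2^s$, the table $R_\tau$ contains the transitive
closure of $S_\tau$.

\step{Soundness.}
Let $\lambda=12s\eps$. For a small level $\tau=(2^i,2^j)$ and $0\leq t\leq s$ define
\begin{equation}\label{eq-sigma}
\sigma^t_\tau=\big(1-(2s-2-i-j)(s+1)\lambda-(t+1)\lambda\big)\,\tau .
\end{equation}
Since $(2s+1)(s+1)\lambda\leq 45s^3\eps<\frac14$, we have $\sigma^t_\tau\geq 3\tau/4$. The radius
$\sigma^0_\tau+\lambda\tau$ is at most $\tau$. It is also at most $\sigma^s_{\tau'}$ and
$\sigma^s_{\tau''}$, as far as these levels are small. Moreover,
$\sigma^{t+1}_\tau=\sigma^t_\tau-\lambda\tau$. So induction and Lemma~\ref{lemma-hull} show that $R^t_\tau$ is
contained in $\sim^{\cN}_{\sigma^t_\tau}$.

\step{Completeness.}
We show by induction that $(p,p')\in R_\tau$ for all $p,p'\in U_\tau$ with $p\sim^{\cN}_\tau p'$. For large
$\tau$ this is clear. So let $\tau$ be small, and take a chain of $\tau$-steps from $p$ to $p'$. Define
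$\alpha_1,\alpha_2$ as in Lemma~\ref{lemma-steps}. By part (i) of that lemma, a step that is neither an
$\alpha_1$-step nor an $\alpha_2$-step has both ends in $U_\tau$ and therefore belongs to $S_\tau$. We cut the
chain at these steps. It remains to join $p$ to $p'$ by pairs from $S_\tau$ in the case that the chain consists
of $\alpha_1$-steps and $\alpha_2$-steps.

Take a shortest sequence $p=q_0,q_1,\ldots,q_n=p'$ in which any two consecutive points are related by
$\sim^{\cN}_{\alpha_1}$ or by $\sim^{\cN}_{\alpha_2}$. We claim that $q_t$ is mixed at $8\tau$ for $0<t<n$.
Suppose that its $8\tau$-class $c$ does not have type $k$. By Lemma~\ref{lemma-steps}(ii), no $\alpha_k$-step of
$\cN$ leaves $c$. So every point that is related to $q_t$ by $\sim^{\cN}_{\alpha_k}$ lies in $c$, and hence is
also related to $q_t$ by $\sim^{\cN}_{\alpha_{3-k}}$. Thus $q_{t-1}\sim^{\cN}_{\alpha_{3-k}}q_{t+1}$, and the
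sequence is not shortest. This proves the claim.

Since $Z$ is a guide for $8\tau$, we can replace every $q_t$ with $0<t<n$ by a point $q_t'\in U_\tau$ with
$q_t\sim_{2\tau}q'_t$. The componentwise minimum of $\alpha_1$ and $2\tau$ is $\tau''$, and that of $\alpha_2$
and $2\tau$ is $\tau'$. So consecutive points of the new sequence lie in $U_\tau$ and are related by
$\sim^{\cN}_{\tau'}$ or $\sim^{\cN}_{\tau''}$. By induction they form a pair from $R_{\tau'}\cup R_{\tau''}$,
and hence from $S_\tau$.
\qed
\end{proof}

\subsection{Extending a guide}

In the next proposition it is essential that the number of new points does not depend on $|Z|$.

\begin{proposition}\label{prop-extend}
Let $\rho\geq(4,4)$ be a small level, and let $Z$ be a guide for all levels $\sigma\geq 4\rho$. In time
polynomial in $s$ and $|Z|$ one can compute a set $Y'\subseteq X$ of size $O(s^4)$ such that $Z\cup Y'$ is a
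guide for $\rho$.
\end{proposition}

\begin{proof}
The algorithm has three steps.

\step{Step 1.}
For $k\in\{1,2\}$ apply Proposition~\ref{prop-table} to $\rho$, $\cM_{k,\rho}$ and $Z$, and let $T_k$ be the
resulting table. Call a point \emph{marked} if each of $T_1$ and $T_2$ relates it to some point within $2\rho$
of $Z_0$. The set of marked points is explicit and is contained in polynomially many $\rho$-cells. Choose one
marked point from every cell that has one, and let $Y$ be the set of chosen points.

\step{Step 2.}
Apply Proposition~\ref{prop-table} to the level $\rho/2$, the moves $\cM$ and the guide $Z\cup Y$. This is
allowed, since $8\cdot\rho/2=4\rho$. Let $T$ be the resulting table.

\step{Step 3.}
Start with $Y'=\emptyset$ and go through the points $y\in Y$. Add $y$ to $Y'$, unless $T$ relates $y$ to a
point within $\rho/4$ of the current set $Y'$.

\medskip
\noindent
By Proposition~\ref{prop-lenstra}, all of this takes polynomial time. For the analysis we show that the marked
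points cover the mixed classes, and not much more.

\step{Claim 1. Every inner mixed $\rho$-class $c$ contains a marked point.}

\smallskip
\noindent
By Lemma~\ref{lemma-occ}, for each $k\in\{1,2\}$ there is a point $p_k\in c$ whose window straddles the reference
occurrence $O_{A_k}$ of a variable $A_k$ of direction $k$.

We first show that $c$ contains a point $p$ within $8\rho$ of $Z$. Suppose that it does not, and define
$\alpha_1,\alpha_2$ as in Lemma~\ref{lemma-steps} with $\tau=\rho$. The point $p_k$ has distance less than $\rho_k$
from the cut of $O_{A_k}$, and it is not within $8\rho$ of an endpoint of this cut. Hence
$W_{\alpha_k}(p_k)\subseteq O_{A_k}$, and $p_k$ has type $k$ at radius $8\rho$ by Lemma~\ref{lemma-type}(ii). Join
$p_1$ to $p_2$ by $\rho$-steps. By Lemma~\ref{lemma-steps}(i), each of them is an $\alpha_1$-step or an
$\alpha_2$-step. By Lemma~\ref{lemma-steps}(ii), its two ends lie in the same $8\rho$-class or have a common type at
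radius $8\rho$. The chain starts with type $1$ and ends with type $2$, so one of its points is mixed at $8\rho$. As
$Z$ is a guide for $8\rho$, this point is $\sim_{2\rho}$-equivalent to a point within $8\rho$ of $Z$. The latter
point lies in $c$, a contradiction.

Now fix $k$. The window $W_\rho(p_k)$ is contained in the strip of $A_k$. We slide it along the cut as far as
possible. Its centre then has distance less than $\rho_{3-k}+1$ from the end of the strip, so it is within $2\rho$
of an endpoint of the cut. Thus, $\rho$-steps of $\cM_{k,\rho}$ lead from $p$ to a point within $2\rho$ of $Z_0$. By
completeness of $T_1$ and $T_2$, the point $p$ is marked.

\step{Claim 2. Let $\sigma=3\rho/4$, and let $c$ be the $\sigma$-class of a marked point $p$. Then $c$ contains a
point within $2\rho$ of $Z_0$, or $c$ is inner and mixed.}

\smallskip
\noindent
Assume that $c$ has no point within $2\rho$ of $Z_0$, and fix $k$. By soundness of $T_k$, a chain of $\sigma$-steps of
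$\cM_{k,\rho}$ leads from $p$ to a point within $2\rho$ of $Z_0$. This chain must use a sliding move. Just before the
first such move it is at a point $q\in c$ with $W_\sigma(q)\subseteq D_A$, where $A$ has direction $k$. In particular,
$c$ is inner. Let $O$ be the occurrence that $W_\sigma(q)$ straddles in the tree containing $O_A$.

Suppose that $O$ has direction $3-k$. Then $O$ is contained in a child of $O_A$. So one side of $O$ is parallel to the
cut of $O_A$ and lies between $q$ and this cut, or on the cut. This side has distance at most $2\rho_k$ from $q$. The
cut of $O$ ends on this side and has distance less than $\sigma_{3-k}$ from $q$. Hence $q$ is within $2\rho$ of an
endpoint of the cut of $O$. Translating $O$ to the reference occurrence of its variable, we obtain from
Lemma~\ref{lemma-occ} a point of $c$ within $2\rho$ of $Z_0$, which contradicts our assumption. So $O$ has direction
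$k$, and $c$ has type $k$. This holds for both $k$, which proves Claim~2.

\step{The size of $Y'$.}
Let $\sigma=3\rho/4$ again. By Claim~2 and Lemma~\ref{lemma-few}, every $y\in Y$ is $\sim_\sigma$-equivalent to a point
$\nu(y)$ within $2s\rho$ of $E_\sigma\cup Z_0$. The points within $2s\rho$ of this set can be covered by
$(s^2+16s+4)(16s)^2=O(s^4)$ rectangles with side lengths $\rho_1/4$ and $\rho_2/4$. Suppose that $y'$ is added to $Y'$
before $y$ is considered, and that $\nu(y)$ and $\nu(y')$ lie in the same rectangle. Then $d=\nu(y)-\nu(y')$ satisfies
$|d|\leq\rho/4$, and \eqref{eq-shift} gives
$$
y'+d\;\sim_{\rho/2}\;\nu(y')+d\;=\;\nu(y)\;\sim_{\rho/2}\;y .
$$
By completeness, $T$ relates $y$ to $y'+d$, so $y$ is not added. Hence $|Y'|=O(s^4)$.

\step{$Z\cup Y'$ is a guide for $\rho$.}
Let $q$ be mixed at $\rho$. By \eqref{eq-outer} we may assume that its class is inner. Claim~1 yields a marked point
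$p\sim_\rho q$. Let $y\in Y$ be the point chosen from the cell of $p$, and let $d=p-y$. Then
$|d|\leq\eps\rho\leq\rho/8$. By Step~3 and soundness of $T$, there is a point $w$ within $\rho/4$ of $Y'$ with
$y\sim_{3\rho/8}w$ (take $w=y$ if $y\in Y'$). By \eqref{eq-shift} we get $q\sim_{\rho/4}p\sim_{\rho/4}w+d$, and $w+d$ is
within $\rho$ of $Y'$.
\qed
\end{proof}

\medskip
\noindent
{\em Proof of Theorem~\ref{thm-main}.}
We start with $Z=Z_0$, which is a guide for all large levels. Then we go through the small levels
$\rho=(2^i,2^j)\geq(4,4)$ in order of decreasing $i+j$. When we reach $\rho$, the current set $Z$ is a guide for all
levels $\sigma\geq4\rho$, and we enlarge it with Proposition~\ref{prop-extend}. There are $O(s^2)$ rounds and each of
them adds $O(s^4)$ points. Hence $|Z|=O(s^6)$ at all times, and the total running time is polynomial. In the end, $Z$ is
a guide for all levels $\sigma\geq(4,4)=8\rho_*$.

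Finally, we add the points $q_A$ for all terminal variables $A$ to $Z$ and apply Proposition~\ref{prop-table} to $\rho_*$
and $\cM$. Let $R$ be the resulting table. The domains of $\cM$ are unions of unit squares centred at integer points.
Therefore, the $(3\rho_*/4)$-steps of $\cM$ are exactly its $\rho_*$-steps. Soundness and completeness now show that
$(q_A,q_B)\in R$ if and only if $A$ and $B$ are linked. By Lemma~\ref{lemma-criterion}, this decides whether $P_1=P_2$.
\qed

\section{Mismatches and unification}

For strings, a mismatch is found by binary search with equality tests on prefixes. This method is not available for
pictures, because subrectangles need not have small SLPs. Instead, we trace a contradiction back through our tables.

\begin{theorem}\label{thm-mismatch}
Given two-dimensional SLPs for different pictures $P_1,P_2$ with the same domain, one can compute in deterministic
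polynomial time a position $q$ with $P_1(q)\neq P_2(q)$.
\end{theorem}

\begin{proof}
A single symbol $P_e(q)$ can be read in polynomial time by walking down the derivation tree. We extend $P_1$ to $\Z^2$ by
a new blank symbol. Consider the tables $R^t_\tau$ in the last application of Proposition~\ref{prop-table} in the proof of
Theorem~\ref{thm-main}. With every entry we store its generators, and with every generator that arises from a composition
we store a middle point. A \emph{defect} of $R^t_\tau$ is a triple $(p,p',d)$ such that
$$
(p,p')\in R^t_\tau,\qquad d\in\Z^2,\qquad |d|\leq\sigma^t_\tau,\qquad P_1(p+d)\neq P_1(p'+d),
$$
where $\sigma^t_\tau$ is the radius from \eqref{eq-sigma}. By Lemma~\ref{lemma-criterion} we can find linked terminal
variables $A,B$ with different symbols. If $P_1$ and $P_2$ differ at $q_A$ or $q_B$, then we are done. Otherwise,
$(q_A,q_B,0)$ is a defect of the last table.

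Let $(p,p',d)$ be a defect of $R^t_\tau$. The proof of Lemma~\ref{lemma-hull} joins $p$ to $p'$ by a sequence in which any
two consecutive points, in one of the two orders, form a generator shifted by at most $\lambda\tau$, where
$\lambda=12s\eps$. Shift this sequence by $d$. Then $P_1$ takes different values at its two ends. Binary search on the
points \eqref{eq-walk}, followed by a scan of $O(s)$ further points, finds two consecutive points with different values.
So we obtain in polynomial time a generator $(w,w')$ and a vector $d'$ with
$$
|d'|\leq\sigma^t_\tau+\lambda\tau \qquad\text{and}\qquad P_1(w+d')\neq P_1(w'+d').
$$
In particular, $w\neq w'$. There are three cases.
\begin{itemize}
\item If $t>0$, then the stored middle point splits $(w,w')$ into two pairs from $R^{t-1}_\tau$. One of them forms a defect
together with $d'$.
\item If $t=0$ and $(w,w')$ belongs to $R_{\tau'}$ or $R_{\tau''}$, then $(w,w',d')$ is a defect of that table.
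\item If $t=0$ and $(w,w')$ is a $\tau$-step of a move $(D,v)\in\cM$, then $|d'|\leq\tau$ implies $w+d'\in D$. This move does
not preserve $P_1$. Hence it comes from $\dA_2$, and $P_2(w+d')=P_2(w'+d')$. So $P_1$ and $P_2$ differ at $w+d'$ or at
$w'+d'$.
\end{itemize}
The first two cases lead to a table that was computed earlier. So the third case is reached after polynomially many rounds.
\qed
\end{proof}
Let us now regard the symbols from $\Gamma$ as unknowns. A \emph{unifier} of two pictures $P_1,P_2$ with the same domain is an
equivalence relation on $\Gamma$ that contains all pairs $(P_1(q),P_2(q))$. The least unifier is called the \emph{most general}
one.

\begin{corollary}\label{cor-unify}
The most general unifier of two pictures with the same domain that are given by two-dimensional SLPs can be computed in
deterministic polynomial time.
\end{corollary}

\begin{proof}
Whether two terminal variables are linked does not depend on their symbols. So we can apply Lemma~\ref{lemma-criterion} over
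every quotient of $\Gamma$. It shows that an equivalence relation is a unifier if and only if it contains
$(\rhs(A),\rhs(B))$ for all linked $A,B$. These pairs are computed in the proof of Theorem~\ref{thm-main}, and they generate the
most general unifier.
\qed
\end{proof}

\section{Open problems}

Our proof is specific to two dimensions. In three dimensions, the analogue of \eqref{eq-h} has three groups of terms instead of
two, and the argument for Lemma~\ref{lemma-few} no longer applies. So $\mathsf{coRNC}^2$ \cite{KL15} remains the best upper bound
that we know from dimension three on. If the dimension is part of the input, then the problem contains the equivalence problem for
read-once branching programs, whose truth tables are pictures of shape $2\times\cdots\times2$ with small SLPs. For that problem we
know only the randomized polynomial time algorithm of Blum, Chandra, and Wegman \cite{BCW80}. In two dimensions, the running time of
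our algorithm is a polynomial of high degree, which we have not tried to reduce. It would be interesting to find a practical
deterministic algorithm, and to decide whether the problem belongs to $\mathsf{NC}$.

\begin{thebibliography}{99}

\bibitem{AHT06}
I.~Agol, J.~Hass, and W.~Thurston.
The computational complexity of knot genus and spanning area.
\emph{Trans. Amer. Math. Soc.}, 358(9):3821--3850, 2006.

\bibitem{ACM24}
V.~Arvind, A.~Chatterjee, and P.~Mukhopadhyay.
Trading determinism for noncommutativity in Edmonds' problem.
arXiv:2404.07986, 2024.

\bibitem{BKLPR02}
P.~Berman, M.~Karpinski, L.~L. Larmore, W.~Plandowski, and W.~Rytter.
On the complexity of pattern matching for highly compressed two-dimensional texts.
\emph{J. Comput. Syst. Sci.}, 65(2):332--350, 2002.
Preliminary version in \emph{Proc. CPM 1997}, LNCS 1264.

\bibitem{BCW80}
M.~Blum, A.~K. Chandra, and M.~N. Wegman.
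Equivalence of free Boolean graphs can be decided probabilistically in polynomial time.
\emph{Inf. Process. Lett.}, 10(2):80--82, 1980.

\bibitem{BGGG25}
I.~Boneh, E.~Gabory, P.~Gawrychowski, and A.~G\'orkiewicz.
Balancing two-dimensional straight-line programs.
arXiv:2511.22212, 2025.

\bibitem{DK25}
R.~De and D.~Kempa.
Optimal random access and conditional lower bounds for 2D compressed strings.
arXiv:2510.19750, 2025.

\bibitem{FG82}
E.~P. Friedman and S.~A. Greibach.
A polynomial time algorithm for deciding the equivalence problem for 2-tape deterministic finite state acceptors.
\emph{SIAM J. Comput.}, 11(1):166--183, 1982.

\bibitem{HJM96}
Y.~Hirshfeld, M.~Jerrum, and F.~Moller.
A polynomial algorithm for deciding bisimilarity of normed context-free processes.
\emph{Theor. Comput. Sci.}, 158:143--159, 1996.

\bibitem{KI04}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
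\emph{Comput. Complexity}, 13:1--46, 2004.

\bibitem{KB79}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
\emph{SIAM J. Comput.}, 8(4):499--507, 1979.

\bibitem{KP18}
D.~Kempa and N.~Prezza.
At the roots of dictionary compression: string attractors.
In \emph{Proc. STOC 2018}, pages 827--840.

\bibitem{KL15}
D.~K\"onig and M.~Lohrey.
Parallel identity testing for skew circuits with big powers and applications.
arXiv:1502.04545, 2015.

\bibitem{Len83}
H.~W. Lenstra, Jr.
Integer programming with a fixed number of variables.
\emph{Math. Oper. Res.}, 8(4):538--548, 1983.

\bibitem{Loh12}
M.~Lohrey.
Algorithmics on SLP-compressed strings: a survey.
\emph{Groups Complex. Cryptol.}, 4(2):241--299, 2012.

\bibitem{MSU97}
K.~Mehlhorn, R.~Sundar, and C.~Uhrig.
Maintaining dynamic sequences under equality tests in polylogarithmic time.
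\emph{Algorithmica}, 17(2):183--198, 1997.

\bibitem{Pla94}
W.~Plandowski.
Testing equivalence of morphisms on context-free languages.
In \emph{Proc. ESA 1994}, LNCS 855, pages 460--470.

\bibitem{Saa15}
A.~Saarela.
Systems of word equations, polynomials and linear algebra: a new approach.
\emph{European J. Combin.}, 47:1--14, 2015.

\end{thebibliography}

\end{document}
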